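\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bfseries A short proof of the angle formulas for orthocentric simplices}
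\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kabluchko and Schange expressed the angles of orthocentric simplices through a Gaussian
orthant probability $\bg_d(\lambda_0;\lambda_1,\ldots,\lambda_d;\eps_1,\ldots,\eps_d)$ and
evaluated it by two integral formulas. The first applies when $\lambda_1,\ldots,\lambda_d$ are
positive. The second, which is needed for obtuse simplices, applies when one of them is negative.
We derive both formulas, for all admissible parameters, from one lemma, which is proved by
computing a Fourier transform. The main observation is that a linear change of variables
exchanges $\lambda_0$ with the negative parameter. After this exchange, the second formula is an
integration by parts. We also give short, self-contained derivations of the resulting angles of
acute, obtuse and rectangular simplices.

\bigskip\noindent
{\bf Keywords}. Orthocentric simplex, orthocentric cone, solid angle, orthant probability,
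characteristic function.\\
{\bf MSC 2020}. Primary: 60D05, 52A22; Secondary: 52A55, 52B11, 60E10.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Orthocentric simplices}
A simplex is \emph{orthocentric} if its altitudes have a common point, as those of a triangle
always do. Let $d\geq 2$, let $e_0,\ldots,e_d$ be the standard basis of $\R^{d+1}$, and write
$[\ldots]$ for the convex hull. Up to isometry, the orthocentric simplices of dimension $d$ are
the simplices $S=[v_0,\ldots,v_d]$ with
\begin{equation}\label{eq:models}
v_j=\frac{e_j}{\tau_j}\quad(1\leq j\leq d),
\qquad
v_0=
\begin{cases}
e_0/\tau_0 & \text{(the \emph{acute} case)},\\[1mm]
\dfrac{\tau_0e_0+\ldots+\tau_de_d}{\tau_0^2+\ldots+\tau_d^2} & \text{(the \emph{obtuse} case)},\\[3mm]
0 & \text{(the \emph{rectangular} case)},
\end{cases}
\end{equation}
where $\tau_0,\ldots,\tau_d>0$; see~\cite{EHM} and~\cite[Section~3]{KS}. Acute and obtuse simplices
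are jointly called \emph{oblique}. Kabluchko and Schange~\cite{KS} determined all angles of the
simplices~\eqref{eq:models}. Our purpose is to give a simpler proof of their formulas.

\subsection{Cones and their angles}
The \emph{solid angle} $\alpha(C)$ of a polyhedral cone $C$ is its standard Gaussian measure,
computed in the linear hull of $C$. We write $\pos$ for the positive hull and
$C^\circ=\{y:\langle x,y\rangle\leq0\text{ for all }x\in C\}$ for the polar cone. Given a face $F$
of a simplex $S$, choose $x$ in the relative interior of $F$ and form the \emph{tangent cone}
$T(F,S)=\pos(S-x)$. The \emph{internal} and \emph{external} angles at $F$ are
\[
\beta(F,S)=\alpha(T(F,S)),\qquad \gamma(F,S)=\alpha(T(F,S)^\circ).
\]

\subsection{Orthocentric cones and the function \texorpdfstring{$\bg_d$}{g\_d}}
Call non-zero real numbers $\lambda_0,\ldots,\lambda_d$ \emph{admissible} if either all of them are
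positive, or exactly one is negative and their sum is negative. For such numbers, the matrix
\begin{equation}\label{eq:Sigma}
\Sigma=\Sigma(\lambda_0;\lambda_1,\ldots,\lambda_d)
:=\Bigl(\frac1{\lambda_0}+\frac{\delta_{jl}}{\lambda_j}\Bigr)_{j,l=1}^d
\end{equation}
is positive definite. Indeed, $\langle t,\Sigma t\rangle=\sum_{j=0}^d t_j^2/\lambda_j$ with
$t_0:=-(t_1+\ldots+t_d)$. If $\lambda_k<0$ and $t\neq0$, then by the Cauchy--Schwarz inequality
$t_k^2\leq(\sum_{j\neq k}\lambda_j)\sum_{j\neq k}t_j^2/\lambda_j
<|\lambda_k|\sum_{j\neq k}t_j^2/\lambda_j$.

\begin{definition}[{\cite[Definitions~1.2 and~1.3]{KS}}]
Let $\lambda_0,\ldots,\lambda_d$ be admissible, let $\eps_1,\ldots,\eps_d\in\{\pm1\}$, and let
$\eta=(\eta_1,\ldots,\eta_d)$ be a centered Gaussian vector with covariance matrix $\Sigma$. Put
\[
\bg_d(\lambda_0;\lambda_1,\ldots,\lambda_d;\eps_1,\ldots,\eps_d)
:=\P[\eps_1\eta_1\leq0,\ldots,\eps_d\eta_d\leq0],
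\qquad \bg_0:=1.
\]
The \emph{orthocentric cone} with these parameters is $\pos(\eps_1u_1,\ldots,\eps_du_d)$, where
$u_1,\ldots,u_d$ are any vectors with Gram matrix $\Sigma$.
\end{definition}

The central result of~\cite{KS} evaluates $\bg_d$ in terms of the entire function
\[
\Phi(z)=\frac12+\frac1{\sqrt{2\pi}}\int_0^z\eee^{-x^2/2}\dd x,\qquad z\in\CC.
\]
Throughout, $\ii$ is the imaginary unit, $\sqrt{-a}=\ii\sqrt a$ for $a>0$, and empty products
equal $1$.

\begin{theorem}[{Formulas for $\bg_d$; \cite[Theorem~1.5]{KS}}]\label{theo:main}
Let $\lambda_0,\ldots,\lambda_d$ be admissible and let $\eps_1,\ldots,\eps_d\in\{\pm1\}$.
Abbreviate $\bg_d=\bg_d(\lambda_0;\lambda_1,\ldots,\lambda_d;\eps_1,\ldots,\eps_d)$.
\begin{itemize}
\item[(i)] If $\lambda_1,\ldots,\lambda_d>0$, so that $\lambda_0>0$ or
$\lambda_0<-(\lambda_1+\ldots+\lambda_d)$, then
\begin{equation}\label{eq:main_i}
\bg_d=\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty
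\prod_{j=1}^d\Phi\biggl(\eps_j\frac{\sqrt{\lambda_j}}{\sqrt{\lambda_0}}\,x\biggr)\eee^{-x^2/2}\dd x.
\end{equation}
\item[(ii)] If $\lambda_k<0$ for some $k\in\{1,\ldots,d\}$, then
\begin{equation}\label{eq:main_ii}
\bg_d=\sqrt{\frac{\lambda_0}{2\pi}}\biggl(\int_0^\infty\eee^{-\lambda_0y^2/2}P(y)\dd y
+2\int_0^\infty\eee^{\lambda_0y^2/2}\,\Phi\bigl(-\sqrt{-\lambda_k}\,y\bigr)\Im P(\ii y)\dd y\biggr),
\end{equation}
where $P(z):=\prod_{j\in\{1,\ldots,d\}\setminus\{k\}}\Phi(\eps_k\eps_j\sqrt{\lambda_j}\,z)$.
\end{itemize}
All integrals converge absolutely.
\end{theorem}

Part~(i) has a long history. For $\lambda_0>0$ it is the classical reduction for Gaussian vectors
with one common factor; see Curnow and Dunnett~\cite{CD}. Imaginary arguments of $\Phi$ occur in
the work on regular simplices by Rogers~\cite[Section~4]{Rogers}, who credits Daniels with the
method, by Vershik and Sporyshev~\cite[Lemma~4]{VS}, and by Kabluchko and Zaporozhets~\cite{KZ}.
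Imaginary common factors were used in statistics by Steck and Owen~\cite{SO} and by Soong and
Hsu~\cite{SH}; see also Kuchelmeister~\cite[Section~2.B]{Kuchelmeister}. In~\cite[Lemma~7.1]{KS},
Part~(i) is obtained by analytic continuation in $1/\lambda_0$.

The work closest to ours is the recent paper of Schange~\cite[Section~3]{Schange}. It contains a
direct proof of Part~(i), and of an extension to perturbations of higher rank, in which the
Hubbard--Stratonovich identity is applied to the Gaussian density. Its application to orthocentric
cones~\cite[Example~3.5]{Schange} is restricted to $\lambda_1,\ldots,\lambda_d>0$.

For Part~(ii), the only earlier proof known to us is that of~\cite[Section~7.3]{KS}. There one
realizes the cone by means of an auxiliary simplex, conditions on a linear form, and applies a
version of Part~(i) with non-zero thresholds. A contour shift splits the resulting double integral
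into two, and these are evaluated with the help of the complex asymptotics of $\Phi$.

Our proof needs none of these steps. It starts from Lemma~\ref{lemma:shift}, which states the
principle of the imaginary common factor for arbitrary Borel sets. This lemma is a form of the
Hubbard--Stratonovich transformation, and the idea belongs to the works just cited. We check it on
the Fourier side, where neither a determinant nor an inverse matrix enters. The new point is that
the same lemma also covers Part~(ii): subtracting $\eta_k$ from $0,\eta_1,\ldots,\eta_d$ exchanges
the roles of $\lambda_0$ and $\lambda_k$. This also explains the shape of~\eqref{eq:main_ii}. The
factor $2\Phi(-\sqrt{-\lambda_k}\,y)$ is the probability that the modulus of the imaginary common
factor exceeds $y$.

\subsection{Angles of orthocentric cones and simplices}
The geometric meaning of Theorem~\ref{theo:main} is given by the following three results.

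\begin{theorem}[{Orthocentric cones; \cite[Theorem~1.4]{KS}}]\label{theo:cones}
The orthocentric cone with admissible parameters $\lambda_0,\ldots,\lambda_d$ and signs
$\eps_1,\ldots,\eps_d$ has solid angle
\[
\bg_d(-\lambda_0-\ldots-\lambda_d;\lambda_1,\ldots,\lambda_d;
\eps_1\sgn\lambda_1,\ldots,\eps_d\sgn\lambda_d).
\]
\end{theorem}

In the next two theorems, $S$ is given by~\eqref{eq:models}, the set $\{0,\ldots,d\}$ is partitioned
into non-empty sets $I$ and $J$, and $F=[v_r:r\in I]$. The codimension of $F$ is $n:=|J|$. (At the
remaining face $F=S$, both angles equal $1$.)

\begin{theorem}[{Oblique simplices; \cite[Theorems~1.6 and~1.7]{KS}}]\label{theo:oblique}
Put $\mu_j=\tau_j^2$ for $1\leq j\leq d$. Put $\mu_0=\tau_0^2$ if $S$ is acute, and
$\mu_0=-(\tau_0^2+\ldots+\tau_d^2)$ if $S$ is obtuse. Then, with $m=\sum_{r\in I}\mu_r$,
\begin{align*}
\beta(F,S)&=\bg_n\bigl(-\mu_0-\ldots-\mu_d;(\mu_j)_{j\in J};(\sgn\mu_j)_{j\in J}\bigr),\\
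\gamma(F,S)&=\bg_n\bigl(m;(\mu_j)_{j\in J};1,\ldots,1\bigr).
\end{align*}
These values are given by~\eqref{eq:main_ii} if $S$ is obtuse and $0\in J$, and
by~\eqref{eq:main_i} otherwise.
\end{theorem}

\begin{theorem}[{Rectangular simplices; \cite[Theorem~1.8]{KS}}]\label{theo:rect}
Let $S$ be rectangular.
\begin{itemize}
\item[(i)] If $0\in I$, then $\beta(F,S)=\gamma(F,S)=2^{-n}$.
\item[(ii)] If $0\in J$, put $K=J\setminus\{0\}$, $m=\sum_{r\in I}\tau_r^2$ and
$p=\tau_1^2+\ldots+\tau_d^2$. Then
\begin{align*}
\beta(F,S)
&=\lim_{\lambda\to\pm\infty}\bg_n\bigl(-p-\lambda;\lambda,(\tau_j^2)_{j\in K};\sgn\lambda,1,\ldots,1\bigr)\\
&=\frac1{2^n}+\frac1\pi\int_0^\infty\frac{\eee^{-py^2/2}}{y}\Im\prod_{j\in K}\Phi(-\ii\tau_jy)\dd y,\\
\gamma(F,S)
&=\lim_{\lambda\to\pm\infty}\bg_n\bigl(m;\lambda,(\tau_j^2)_{j\in K};1,\ldots,1\bigr)\\
&=\frac1{\sqrt{2\pi}}\int_0^\infty\prod_{j\in K}\Phi\Bigl(\frac{\tau_jx}{\sqrt m}\Bigr)\eee^{-x^2/2}\dd x.
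\end{align*}
\end{itemize}
\end{theorem}

Spherical and hyperbolic versions for acute and rectangular simplices can be found in~\cite{KS2}.

Theorem~\ref{theo:main} is proved in Section~\ref{sec:main}, which does not depend on
Sections~\ref{sec:facts} and~\ref{sec:oblique}. Theorems~\ref{theo:cones} and~\ref{theo:oblique}
are proved in Section~\ref{sec:oblique}, and Theorem~\ref{theo:rect} in Section~\ref{sec:rect}.
The proofs do not rely on any result of the papers cited above.

\section{Facts on solid angles}\label{sec:facts}

\subsection{Simplicial cones}
For a positive definite matrix $\Gamma$, let $Q(\Gamma)$ be the probability that a centered
Gaussian vector with covariance matrix $\Gamma$ lies in the negative orthant, or equivalently in
the positive one. By Scheff\'e's lemma, $Q$ is continuous. Moreover, $Q(A\Gamma A)=Q(\Gamma)$ for
every diagonal matrix $A$ with positive diagonal entries.

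Let $u_1,\ldots,u_n$ be linearly independent with Gram matrix $\Gamma$, and let $X$ be standard
Gaussian in their linear hull. The vector $(\langle X,u_j\rangle)_{j=1}^n$ has covariance matrix
$\Gamma$. Applying $\Gamma^{-1}$ to it gives the coordinates of $X$ in the basis $u_1,\ldots,u_n$,
which therefore have covariance matrix $\Gamma^{-1}$. A linear subspace which is an orthogonal
summand of a cone does not affect its angle, so that in any ambient space
\begin{equation}\label{eq:cone_Q}
\alpha(\pos(u_1,\ldots,u_n))=Q(\Gamma^{-1}),\qquad
\alpha(\pos(u_1,\ldots,u_n)^\circ)=Q(\Gamma).
\end{equation}

\subsection{Faces of simplices}
Let $S,F,I,J$ be as above, and let $L$ be the linear space parallel to the affine hull $\aff F$.
Suppose that $c\in\aff F$ is such that the vectors $u_j=v_j-c$, $j\in J$, are orthogonal to $L$.
They are linearly independent because the vertices of $S$ are affinely independent; let $\Gamma$
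be their Gram matrix. For $x$ in the relative interior of $F$ we have $\pos(F-x)=L$ and
$v_j-x\in u_j+L$. Hence $T(F,S)=L\oplus\pos(u_j:j\in J)$, and~\eqref{eq:cone_Q} gives
\begin{equation}\label{eq:face_Q}
\beta(F,S)=Q(\Gamma^{-1}),\qquad\gamma(F,S)=Q(\Gamma).
\end{equation}

\section{Angles of orthocentric cones and oblique simplices}\label{sec:oblique}

\subsection{Orthocentric cones}
As in~\cite{KS}, it suffices to invert $\Sigma$.

\begin{proof}[Proof of Theorem~\ref{theo:cones}]
Put $\lambda_0^*=-\lambda_0-\ldots-\lambda_d$. The numbers $\lambda_0^*,\lambda_1,\ldots,\lambda_d$
are admissible: if $\lambda_0<0$, they are all positive, and if $\lambda_0>0$, exactly one is
negative and their sum is $-\lambda_0$. Let $\Sigma^*=\Sigma(\lambda_0^*;\lambda_1,\ldots,\lambda_d)$
and $D=\diag(\lambda_1,\ldots,\lambda_d)$, and let $M$ be the $d\times d$ matrix all of whose rows
equal $(\lambda_1,\ldots,\lambda_d)$. Since $M^2=-(\lambda_0+\lambda_0^*)M$, we have
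\[
\Sigma D\,\Sigma^*D=(\mathrm{Id}+M/\lambda_0)(\mathrm{Id}+M/\lambda_0^*)=\mathrm{Id}.
\]
The generators of the cone have Gram matrix $E\Sigma E$, where $E=\diag(\eps_1,\ldots,\eps_d)$.
By~\eqref{eq:cone_Q}, its angle is
\begin{equation}\label{eq:inverse}
Q(E\Sigma^{-1}E)=Q(ED\Sigma^*DE)
=\bg_d(\lambda_0^*;\lambda_1,\ldots,\lambda_d;\eps_1\sgn\lambda_1,\ldots,\eps_d\sgn\lambda_d),
\end{equation}
as claimed.
\end{proof}

\subsection{Oblique simplices}
We use the classical description of orthocentric simplices by their edge lengths;
see~\cite{Egervary,EHM}.

\begin{proof}[Proof of Theorem~\ref{theo:oblique}]
In both the acute and the obtuse case, \eqref{eq:models} gives $\|v_j-v_l\|^2=1/\mu_j+1/\mu_l$ for
$j\neq l$. Hence, whenever $a_0+\ldots+a_d=b_0+\ldots+b_d=0$,
\[
\Bigl\langle\sum_ja_jv_j,\sum_lb_lv_l\Bigr\rangle
=-\frac12\sum_{j,l}a_jb_l\|v_j-v_l\|^2
=\sum_j\frac{a_jb_j}{\mu_j}.
\]
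We have $m\leq-\tau_0^2$ if $S$ is obtuse and $0\in I$, and $m>0$ otherwise. So we may define
$c=m^{-1}\sum_{r\in I}\mu_rv_r\in\aff F$. For $j,l\in J$ and $r,s\in I$, the last display yields
\[
\langle v_j-c,v_r-v_s\rangle=-\frac1m+\frac1m=0,
\qquad
\langle v_j-c,v_l-c\rangle=\frac1m+\frac{\delta_{jl}}{\mu_j}.
\]
Thus~\eqref{eq:face_Q} holds with $\Gamma=\Sigma(m;(\mu_j)_{j\in J})$. These parameters are
admissible: in the acute case all are positive, and in the obtuse case exactly one is negative and
their sum is $-\tau_0^2$. The formula for $\gamma(F,S)$ now follows from the definition of $\bg_n$,
and the formula for $\beta(F,S)$ from~\eqref{eq:inverse}.
\end{proof}

\section{Integral formulas for the function \texorpdfstring{$\bg_d$}{g\_d}}\label{sec:main}

\subsection{Preparation}
For $\lambda>0$ and $z\in\CC$ put $\varphi_\lambda(z)=\sqrt{\lambda/(2\pi)}\,\eee^{-\lambda z^2/2}$.
If $\lambda_1,\ldots,\lambda_d>0$ and $b$ is bounded and measurable, then
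$\int_{\R^d}b(x)\prod_j\varphi_{\lambda_j}(x_j+z)\dd x$ is an entire function of $z$, because for
$|z|\leq R$ the integrand is dominated by a multiple of $\exp\sum_j\lambda_j(R|x_j|-x_j^2/2)$. In
particular, for $t\in\R$ and $\eps\in\{\pm1\}$, the formulas
\begin{equation}\label{eq:gauss}
\int_\R\eee^{\ii tx}\varphi_\lambda(x+z)\dd x=\eee^{-\ii tz-t^2/(2\lambda)},
\qquad
\int_{\{\eps x\leq0\}}\varphi_\lambda(x+z)\dd x=\Phi(\eps\sqrt\lambda\,z),
\end{equation}
which are familiar for real $z$, hold for all $z\in\CC$. From
$|\varphi_\lambda(x+z)|=\varphi_\lambda(x+\Re z)\,\eee^{\lambda(\Im z)^2/2}$ we obtain
\begin{equation}\label{eq:bound}
|\Phi(\eps\sqrt\lambda\,z)|\leq\int_\R|\varphi_\lambda(x+z)|\dd x=\eee^{\lambda(\Im z)^2/2}.
\end{equation}

\begin{lemma}[A real or imaginary common factor]\label{lemma:shift}
Let $d\geq1$, $\lambda_1,\ldots,\lambda_d>0$ and $\Lambda=\lambda_1+\ldots+\lambda_d$, and assume
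that $\lambda_0>0$ or $\lambda_0<-\Lambda$. Let $\eta$ be centered Gaussian with covariance
matrix~\eqref{eq:Sigma}, and put $Z=\xi/\sqrt{\lambda_0}$ with $\xi$ standard normal. Then, for
every Borel set $B\subseteq\R^d$,
\[
\P[\eta\in B]=\E\,G_B(Z),
\qquad\text{where}\quad
G_B(z):=\int_B\prod_{j=1}^d\varphi_{\lambda_j}(x_j+z)\dd x.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:bound},
\[
\E\int_{\R^d}\prod_{j=1}^d|\varphi_{\lambda_j}(x_j+Z)|\dd x=\E\,\eee^{\Lambda(\Im Z)^2/2}<\infty,
\]
since either $\Im Z=0$, or $(\Im Z)^2=\xi^2/|\lambda_0|$ and $\Lambda<|\lambda_0|$. By Fubini's
theorem, $f(x):=\E\prod_j\varphi_{\lambda_j}(x_j+Z)$ defines a function in $L^1(\R^d)$ with
$\int_Bf=\E\,G_B(Z)$. By~\eqref{eq:gauss}, its Fourier transform at $t\in\R^d$ equals
\[
\E\,\eee^{-\ii(t_1+\ldots+t_d)Z}\prod_{j=1}^d\eee^{-t_j^2/(2\lambda_j)}
=\exp\biggl(-\frac{(t_1+\ldots+t_d)^2}{2\lambda_0}-\sum_{j=1}^d\frac{t_j^2}{2\lambda_j}\biggr)
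=\E\,\eee^{\ii\langle t,\eta\rangle}.
\]
Hence $f$ is a density of $\eta$.
\end{proof}

\subsection{The case of positive \texorpdfstring{$\lambda_1,\ldots,\lambda_d$}{lambda\_1,...,lambda\_d}}

\begin{proof}[Proof of Theorem~\ref{theo:main}~(i)]
For $d=0$ both sides equal $1$. For $d\geq1$, apply Lemma~\ref{lemma:shift} to the orthant
$B=\{x:\eps_jx_j\leq0\text{ for all }j\}$. By~\eqref{eq:gauss},
$G_B(z)=\prod_j\Phi(\eps_j\sqrt{\lambda_j}\,z)$, and~\eqref{eq:main_i} follows.
\end{proof}

\subsection{The case of a negative \texorpdfstring{$\lambda_k$}{lambda\_k}}

\begin{proof}[Proof of Theorem~\ref{theo:main}~(ii)]
We may relabel the coordinates so that $k=d$. Since $-\eta$ has the same law as $\eta$, reversing
all signs $\eps_j$ changes neither side of~\eqref{eq:main_ii}, so we may also assume $\eps_d=1$.

\medskip\noindent
\emph{Step 1: Exchanging $\lambda_0$ and $\lambda_d$.}
Put $\zeta_0=-\eta_d$ and $\zeta_j=\eta_j-\eta_d$ for $1\leq j\leq d-1$. By~\eqref{eq:Sigma},
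\[
\E[\zeta_j\zeta_l]=\frac1{\lambda_d}+\frac{\delta_{jl}}{\lambda_j},\qquad0\leq j,l\leq d-1.
\]
Here $\lambda_0,\ldots,\lambda_{d-1}>0$ and $\lambda_d<-(\lambda_0+\ldots+\lambda_{d-1})$, so
Lemma~\ref{lemma:shift} applies to $\zeta=(\zeta_0,\ldots,\zeta_{d-1})$ with the parameters
$(\lambda_d;\lambda_0,\ldots,\lambda_{d-1})$. The event defining $\bg_d$ is $\{\zeta\in B\}$, where
\[
B=\{(x_0,\ldots,x_{d-1}):x_0\geq0,\ \eps_j(x_j-x_0)\leq0\text{ for }1\leq j\leq d-1\}.
\]
Therefore $\bg_d=\E\,G_B(\ii Y)$, where $Y$ is centered normal with variance $1/|\lambda_d|$.

\medskip\noindent
\emph{Step 2: The derivative of $G_B$.}
Put $h(z)=\varphi_{\lambda_0}(z)P(z)$. For real $z$, integrating first over $x_1,\ldots,x_{d-1}$
gives
\[
G_B(z)=\int_0^\infty\varphi_{\lambda_0}(x_0+z)\prod_{j=1}^{d-1}
\Phi\bigl(\eps_j\sqrt{\lambda_j}\,(x_0+z)\bigr)\dd x_0=\int_z^\infty h(x)\dd x.
\]
Thus the entire functions $G_B'$ and $-h$ agree on $\R$, and hence on $\CC$. It follows that
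$\psi(y):=\Re G_B(\ii y)$, $y\in\R$, satisfies $\psi'(y)=\Im h(\ii y)$. Also, $\psi$ is even,
because $G_B(\bar z)=\overline{G_B(z)}$.

\medskip\noindent
\emph{Step 3: Integration by parts.}
Taking real parts in Step~1, we get
\[
\bg_d=\E\,\psi(|Y|)=\psi(0)+\E\int_0^{|Y|}\psi'(y)\dd y
=\int_0^\infty h(y)\dd y+\int_0^\infty\P[|Y|>y]\,\Im h(\ii y)\dd y.
\]
Fubini's theorem applies because, by~\eqref{eq:bound} and $\P[|Y|>y]\leq2\eee^{\lambda_dy^2/2}$, the
modulus of the last integrand is at most a multiple of $\eee^{(\lambda_0+\ldots+\lambda_d)y^2/2}$,
and $\lambda_0+\ldots+\lambda_d<0$. Since $\P[|Y|>y]=2\Phi(-\sqrt{-\lambda_d}\,y)$ and
$\varphi_{\lambda_0}(\ii y)=\sqrt{\lambda_0/(2\pi)}\,\eee^{\lambda_0y^2/2}$, this
is~\eqref{eq:main_ii}.
\end{proof}

\begin{remark}[Non-zero thresholds]
Let $a_1,\ldots,a_d\in\R$. Translating $B$ in the two proofs evaluates
$q:=\P[\eps_j(\eta_j-a_j)\leq0\text{ for all }j]$ as well. In the setting of Part~(i) we get
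$q=\E\prod_j\Phi(\eps_j\sqrt{\lambda_j}\,(Z+a_j))$, in agreement with~\cite[Lemma~7.1]{KS}. In the
setting of Part~(ii), with $k=d$ and $\eps_d=1$, Step~2 gives $G_B(z)=\int_{z-a_d}^\infty h_a(x)\dd x$
for real $z$, where $h_a(z)=\varphi_{\lambda_0}(z)\prod_{j=1}^{d-1}\Phi(\eps_j\sqrt{\lambda_j}\,(z+a_j))$.
Step~3 then yields
\[
q=\int_{-a_d}^\infty h_a(y)\dd y
+2\int_0^\infty\Phi\bigl(-\sqrt{-\lambda_d}\,y\bigr)\Im h_a(\ii y-a_d)\dd y.
\]
\end{remark}

\section{Angles in the rectangular case}\label{sec:rect}
In~\cite[Section~8]{KS}, the integrals of Theorem~\ref{theo:rect} are obtained as limits
of~\eqref{eq:main_ii}. It is quicker to compute them directly. For the internal angle we use the
standard method of Fourier inversion; compare Gil-Pelaez~\cite{GP}.

\begin{proof}[Proof of Theorem~\ref{theo:rect}]
Regard $S$ as the set $\{x\in[0,\infty)^d:\tau_1x_1+\ldots+\tau_dx_d\leq1\}$, and let
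$X=(X_1,\ldots,X_d)$ be standard Gaussian. If $0\in I$, then
$T(F,S)=\{x:x_j\geq0\text{ for }j\in J\}$, which proves~(i). Assume from now on that $0\in J$.

\medskip\noindent
\emph{The two limits.}
The point $c=m^{-1}\sum_{r\in I}\tau_re_r$ belongs to $F$. The vectors $u_0=-c$ and
$u_j=e_j/\tau_j-c$, $j\in K$, are orthogonal to $e_r/\tau_r-e_s/\tau_s$ for all $r,s\in I$,
so~\eqref{eq:face_Q} applies. As $\|c\|^2=1/m$, their Gram matrix is
\[
\Gamma=\lim_{\lambda\to\pm\infty}\Sigma\bigl(m;\lambda,(\tau_j^2)_{j\in K}\bigr),
\]
and the parameters on the right are admissible for large $|\lambda|$. Since $\Gamma$ is positive
definite, both limit formulas follow from~\eqref{eq:face_Q}, \eqref{eq:inverse} and the continuity
of $Q$.

\medskip\noindent
\emph{The external angle.}
The variable $\xi=\sqrt m\,\langle X,c\rangle$ is standard normal and independent of
$(X_j)_{j\in K}$. By~\eqref{eq:face_Q},
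\[
\gamma(F,S)=\P[\langle X,u_j\rangle\leq0\text{ for }j\in J]
=\P\bigl[\xi\geq0,\ X_j\leq\tau_j\xi/\sqrt m\text{ for }j\in K\bigr].
\]
Conditioning on $\xi$ gives the stated integral.

\medskip\noindent
\emph{The internal angle.}
The cone $T(F,S)$ is given by the inequalities $x_j\geq0$, $j\in K$, and
$\tau_1x_1+\ldots+\tau_dx_d\leq0$. With $A=\{X_j\geq0\text{ for }j\in K\}$ and
$W=-\sum_{j\in K}\tau_jX_j$ we therefore have
\[
\beta(F,S)=\P\bigl[A\cap\{\sqrt m\,\xi\leq W\}\bigr]=\E\bigl[\ind_A\,\Phi(W/\sqrt m)\bigr].
\]
For real $w$,
\[
\Phi\Bigl(\frac w{\sqrt m}\Bigr)=\frac12+\frac1\pi\int_0^\infty\eee^{-my^2/2}\,\frac{\sin(wy)}y\dd y,
\]
because both sides have the same derivative and the same value at $w=0$. In view of
$|\sin(Wy)/y|\leq|W|$, Fubini's theorem gives
\[
\beta(F,S)=\frac{\P[A]}2+\frac1\pi\int_0^\infty\frac{\eee^{-my^2/2}}y
\Im\E\bigl[\ind_A\eee^{\ii yW}\bigr]\dd y.
\]
It remains to insert $\P[A]=2^{1-n}$ and
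$\E[\ind_A\eee^{\ii yW}]=\prod_{j\in K}\eee^{-\tau_j^2y^2/2}\,\Phi(-\ii\tau_jy)$. The latter follows
from independence, the identity
$\eee^{-\ii sx}\varphi_1(x)=\eee^{-s^2/2}\varphi_1(x+\ii s)$, and~\eqref{eq:gauss} with $\eps=-1$.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{CD} R.~N. Curnow and C.~W. Dunnett.
The numerical evaluation of certain multivariate normal integrals.
\emph{Ann. Math. Statist.}, 33:571--579, 1962.

\bibitem{EHM} A.~L. Edmonds, M.~Hajja, and H.~Martini.
Orthocentric simplices and their centers.
\emph{Results Math.}, 47:266--295, 2005.

\bibitem{Egervary} E.~Egerv\'ary.
On orthocentric simplexes.
\emph{Acta Sci. Math. (Szeged)}, 9:218--226, 1940.

\bibitem{GP} J.~Gil-Pelaez.
Note on the inversion theorem.
\emph{Biometrika}, 38:481--482, 1951.

\bibitem{KS} Z.~Kabluchko and P.~Schange.
Angles of orthocentric simplices.
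arXiv:2505.05048, 2025.

\bibitem{KS2} Z.~Kabluchko and P.~Schange.
Angles and volumes of simplices, boxes, and crosspolytopes in constant curvature.
arXiv:2609.21571, 2026.

\bibitem{KZ} Z.~Kabluchko and D.~Zaporozhets.
Absorption probabilities for Gaussian polytopes and regular spherical simplices.
\emph{Adv. in Appl. Probab.}, 52:588--616, 2020.

\bibitem{Kuchelmeister} F.~Kuchelmeister.
PhD thesis; cited after~\cite[Remark~7.2]{KS}.

\bibitem{Rogers} C.~A. Rogers.
The packing of equal spheres.
\emph{Proc. London Math. Soc. (3)}, 8:609--620, 1958.

\bibitem{Schange} P.~Schange.
Solid-angle formulas for simplicial cones and random shifted sections of polytopes.
arXiv:2610.28084, 2026.

\bibitem{SH} W.~C. Soong and J.~C. Hsu.
Using complex integration to compute multivariate normal probabilities.
\emph{J. Comput. Graph. Statist.}, 6:397--415, 1997.

\bibitem{SO} G.~P. Steck and D.~B. Owen.
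A note on the equicorrelated multivariate normal distribution.
\emph{Biometrika}, 49:269--271, 1962.

\bibitem{VS} A.~M. Vershik and P.~V. Sporyshev.
Asymptotic behavior of the number of faces of random polyhedra and the neighborliness problem.
\emph{Selecta Math. Soviet.}, 11:181--201, 1992.

\end{thebibliography}

\end{document}
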